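\documentclass[prl,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Dynamics of dilute pattern-loaded fermions beyond the ballistic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cold-atom experiments probe many-body localization by loading fermions onto every second site of a bichromatic lattice and following the even-odd imbalance. Reichl and Mueller modeled them with an expansion in the density $\epsilon$, whose accuracy at long times was left unproved. We derive error bounds for the infinite Aubry-Andr\'e-Hubbard chain that hold at any interaction strength. The expansion converges at every time and every density. For Diophantine superlattices, throughout the localized regime $\Delta>2J$, the error of its first two terms is $O[\epsilon^2(1+Jt)\log(2+Jt)]$. This extends control from the ballistic time $1/\epsilon$ to nearly $1/\epsilon^{2}$. A solvable chain shows that one-particle localization cannot guarantee a higher power. For $\Delta<2J$ an entropy argument shows that the long-time average of the imbalance vanishes as $\epsilon\to0$, with no upper limit on the time.
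\end{abstract}
\maketitle

\textit{Introduction} - Little is known with certainty about how long an interacting gas in a disordered potential remembers its initial state. Proofs at positive density usually need a small parameter in the Hamiltonian. Many-body localization has been established for strongly disordered spin chains, under an assumption on level spacings or with very weak links \cite{imbrie,borgnia}. Superpolynomially slow dynamics is known for strong random or incommensurate potentials \cite{dhmp,mll}. In the experiment of Schreiber \textit{et al.}~\cite{schreiber}, however, the hopping $J$, the superlattice strength $\Delta$ and the interaction $U$ can all be comparable.

That experiment places spin-$1/2$ fermions on the odd sites of a chain and records the imbalance $I=(N_{\rm odd}-N_{\rm even})/(N_{\rm odd}+N_{\rm even})$. Reichl and Mueller \cite{rm} used the density $\epsilon$ as the small parameter. They wrote $I(t)$ as a sum over few-particle clusters and found that two terms reproduce the data. They expected convergence for $Jt\lesssim1/\epsilon$ in general, and at long times when single particles are localized. The second expectation presumes that clusters of particles are localized too. This is doubtful, since numerical studies of the same model find mobile pairs in the localized regime \cite{flach,frahm}.

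The closest rigorous result that we know is due to Acu\~na Flores, Henheik, Lemm and Toniolo \cite{ahlt}. In a Hubbard chain with spin-down density $\zeta$, they approximate local spin-up correlations by free ones with an error of order $\zeta(1+t)$, apart from an exponentially small tail. This again stops at the ballistic time, when the light cone first contains another particle. The convergent expansions of Ref.~\cite{wild} are in powers of the Hamiltonian and concern short times.

Here we go past the ballistic time on both sides of the localization transition, with bounds that do not depend on $U$. We prove that the cluster expansion always converges. We then show that in the localized regime its first two terms are accurate until $Jt$ is nearly $\epsilon^{-2}$, whether or not pairs are mobile. In the extended regime we bound the time-averaged imbalance at all times. Complete proofs are in the Supplementary Information.

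\textit{Model and Methods} - We study the Hamiltonian
\begin{equation}\label{ham}
\begin{split}
H=&-J\sum_{x,\sigma}\big(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.}\big)\\
&+\Delta\sum_x\cos(2\pi\beta x+\phi)\,n_x+U\sum_x n_{x\uparrow}n_{x\downarrow}
\end{split}
\end{equation}
on the infinite chain, with $J>0$, $\Delta\ge0$, $n_x=n_{x\uparrow}+n_{x\downarrow}$, and $\phi$ uniformly distributed. Theorems 1, 2 and 4 use only two properties of $H$.

(i) It is a sum of on-site terms and nearest-neighbor terms $b_x$, acting on sites $x,x+1$, with $\|b_x\|\le2J$. Each term conserves particle number and annihilates states in which its sites are empty.

(ii) Its distribution is invariant under lattice shifts, and its one-particle part $h$ is independent of spin.

As in Ref.~\cite{rm}, each orbital $(x,\sigma)$ with $x$ odd is initially occupied with probability $\epsilon$, independently. Let $X$ be the occupied set, $u_x(X)=\langle X|n_x(t)|X\rangle$, and $\E$ the average over $X$ and $\phi$. Particle conservation and shift invariance give $\E[u_0+u_1]=2\epsilon$. The imbalance is
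\begin{equation}
I(t)=\frac{\E[u_1(X)-u_0(X)]}{2\epsilon},\qquad |I(t)|\le1 .
\end{equation}
(Reference~\cite{rm} divides by the particle number of each sample, which has the same infinite-chain limit.)

Put $s_x=1$ on odd sites and $s_x=-1$ on even sites. For a finite set $Y$ of orbitals on odd sites, define $F(Y)=\sum_xs_xu_x(Y)$ and its connected part
\begin{equation}\label{mob}
\widetilde F(Y)=\sum_{Z\subseteq Y}(-1)^{|Y|-|Z|}F(Z).
\end{equation}
The expansion of Ref.~\cite{rm} reads
\begin{equation}\label{series}
I(t)=\sum_{k\ge1}\epsilon^{k-1}I_k(t),\qquad
I_k=\frac12{\sum_{|Y|=k}}^{\!\prime}\,\E\widetilde F(Y),
\end{equation}
where the prime restricts the leftmost site of $Y$ to be $1$. The first term $I_1$ is the non-interacting imbalance. Its long-time average $I_\infty^0$ always exists.

We call $\beta$ Diophantine if ${\rm dist}(n\beta,\mathbb Z)\ge c\,n^{-a}$ for some $a,c>0$ and all $n\ge1$. Almost every $\beta$ qualifies. For such $\beta$ and $\Delta>2J$, Theorem 1.1 of Jitomirskaya, Kr\"uger and Liu \cite{jkl} shows that the normalized eigenfunctions of $h$ obey $\E\sum_j|\psi_j(x)\psi_j(y)|\le{\rm const}\cdot e^{-\gamma|x-y|}$ for any $0<\gamma<\log(\Delta/2J)$. Summing over $y$ gives
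\begin{equation}\label{loc}
\E\sup_t\big\|\mathbf 1_{|y-x|\ge r}\,e^{-ith}|x\rangle\big\|\le Ae^{-\gamma r}.
\end{equation}
This is our only localization input. It says nothing about two or more particles.

Below, $C,c,\epsilon_0$ are positive constants whose values may change from line to line. They are numerical, except in Theorem 2 and its proof, where they depend on $A$ and $\gamma$. We take $t\ge0$ and write
\[
M_j=\frac{(Jt+j)^j}{j!},\quad M_0=1,\quad L=\log(2+Jt).
\]

\textit{Results} - Our first result removes the restriction $Jt\lesssim1/\epsilon$ on convergence, for any potential.

\textbf{Theorem 1.} For every $t$, the series (\ref{series}) converges absolutely for all complex $\epsilon$, and it equals $I(t)$ for $0<\epsilon\le1$. Its coefficients obey $|I_k|\le C^kM_{k-1}$. If $\epsilon\le\epsilon_0$, keeping $m\ge\max\{1,C\epsilon Jt\}$ terms leaves an error of at most $2^{-m}$.

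The number of terms required is of the order of the number of particles in the light cone. Localization improves this greatly.

\textbf{Theorem 2.} Assume Eq.~(\ref{loc}), which holds for Eq.~(\ref{ham}) whenever $\Delta>2J$ and $\beta$ is Diophantine. Then
\begin{equation}\label{coef}
|I_k(t)|\le C^kL\,M_{k-2}\qquad(k\ge2),
\end{equation}
and for all $t\ge0$, all $0<\epsilon\le1$ and all $U$,
\begin{equation}\label{main}
\big|I(t)-I_1(t)-\epsilon I_2(t)\big|\le C\epsilon^2(1+Jt)L .
\end{equation}

Thus two terms suffice for $Jt\ll\epsilon^{-2}/\log(1/\epsilon)$, by which time the light cone may hold almost $1/\epsilon$ particles. The reason is that isolated particles stay put. A disturbance must begin at two particles closer than a distance of order $L$, and such pairs have density of order $\epsilon^2L$. Whatever a pair does next, its influence spreads at a bounded speed.

This counting cannot be improved by a power of $\epsilon$.

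\textbf{Theorem 3.} There is a chain with properties (i) and (ii) in which a lone particle never moves, so that Eq.~(\ref{loc}) holds and $I_1=1$, with the following behavior. One has $|I_2|\le2$, and $I_3\le-cJt$ for $Jt\ge2$. For $\epsilon\le\epsilon_0$ and $\epsilon^{-1}\le Jt\le\epsilon^{-2}$,
\begin{equation}\label{sharp}
1-I(t)\ge c\,\epsilon^2Jt .
\end{equation}

In this example a doublon runs through the frozen singlons and displaces each by one site. It shows that one-particle localization does not keep the cluster coefficients bounded in time. Up to the logarithm, Eq.~(\ref{main}) is the best bound that follows from it.

When single particles are extended we use a different method, which involves no truncation. Define the window averages
\begin{align}
\bar I(t_0,\tau)&=\frac1\tau\int_{t_0}^{t_0+\tau}I(t)\,dt,\\
K(\tau)&=\frac2\tau\int_0^\tau\Big(1-\frac t\tau\Big)I_1(t)\,dt .
\end{align}
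The one-particle quantity $K(\tau)$ is nonnegative and tends to $I^0_\infty$.

\textbf{Theorem 4.} Suppose $J\tau\le\epsilon^{-1/4}$ and $K(\tau)+\epsilon^{1/4}<1$. Then for every $U$,
\begin{equation}\label{ent}
\sup_{t_0\ge0}|\bar I(t_0,\tau)|\le\frac{C}{\big|\log\big(K(\tau)+\epsilon^{1/4}\big)\big|}.
\end{equation}
For Eq.~(\ref{ham}) with $\Delta<2J$ and Diophantine $\beta$, one has $K(\tau)\to0$ as $\tau\to\infty$.

To sustain an imbalance, the gas must either form clusters or concentrate in rare one-particle states. Both cost a large entropy per particle. The initial state has only a bounded entropy deficit per particle, and unitary evolution preserves that deficit. The entropy inequality behind this argument is a standard tool in hydrodynamic limits \cite{gpv,ny}.

Together the theorems determine the dilute limit on both sides of $\Delta=2J$.

\textbf{Corollary.} Let $\beta$ be Diophantine and $\Delta\ne2J$, and let $\epsilon\to0$ and $\tau\to\infty$. Then $\bar I(t_0,\tau)\to I_\infty^0$ uniformly in $U$, in each of the following cases.

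(a) $\Delta>2J$ and $J(t_0+\tau)\,\epsilon^2\log(1/\epsilon)\to0$.

(b) $\Delta<2J$, with no restriction on $t_0$ or on the growth of $\tau$. Here $I^0_\infty=0$.

Case (a) follows from Eqs.~(\ref{coef}) and (\ref{main}), because window averages of $I_1$ converge uniformly in $t_0$. For case (b), apply Eq.~(\ref{ent}). If $J\tau>\epsilon^{-1/4}$, first split the window into equal parts with lengths between $\epsilon^{-1/4}/2J$ and $\epsilon^{-1/4}/J$.

\textit{Conclusion} - We have turned the cluster expansion for pattern-loaded fermions into a convergent series with error bounds, valid in the infinite chain at any interaction strength. Throughout the localized regime, one- and two-particle dynamics determine the imbalance for a time that is almost the square of the ballistic time. Throughout the extended regime, interactions cannot sustain an average imbalance in the dilute limit, however long one waits.

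These results have limits. We have not evaluated the constants, so they do not certify the curves computed at $\epsilon=0.2$ in Ref.~\cite{rm}. Theorem 3 proves optimality within the class (i)--(ii), not for Eq.~(\ref{ham}) itself. The Corollary excludes $\Delta=2J$. Finally, we have not computed $I^0_\infty$ for $\Delta>2J$, where Ref.~\cite{rm} finds it numerically to be positive. Whether the mobile pairs of Refs.~\cite{flach,frahm} destroy this plateau at $Jt\sim\epsilon^{-2}$ is a natural next question.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplementary Information}

\subsection{Light Cone and Finite Windows}

After a Jordan-Wigner transformation, the terms of $H$ act locally on a tensor product of four-state sites. Define
\begin{equation}
\lambda_r=\min\{1,(4Jt)^r/r!\}\le e^{11Jt-r},
\end{equation}
which is nonincreasing in $r$. Let $Q$ be an operator supported on an interval. Let $\Lambda$ be an interval containing all sites at distance less than $r\ge1$ from that support. If $Q^\Lambda(t)$ is evolved using only the terms inside $\Lambda$, then
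\begin{equation}\label{LR}
\|Q(t)-Q^\Lambda(t)\|\le2\|Q\|\lambda_r .
\end{equation}

This is a Lieb-Robinson bound \cite{lr}. We recall its proof to show that on-site terms do not enter. Work on a finite chain, and let $x$ be the right end of the support. Let $c_y(t)$ be the supremum of $\|[Q(t),Q']\|$ over unit-norm $Q'$ supported on sites $\ge y$. For $y>x$, deleting $b_{y-1}$ confines $Q(t)$ to sites $<y$. By Duhamel's formula the deletion changes $Q(t)$ by at most $2J\int_0^tc_{y-1}$. Hence $c_y\le4J\int_0^tc_{y-1}$, and so $c_{x+j}\le2\|Q\|(4Jt)^j/j!$. Deleting $b_{x+r-1}$ therefore changes $Q(t)$ by at most $\|Q\|(4Jt)^r/r!$. The left side is treated in the same way. The bound is uniform in the chain length, so it also defines the infinite-chain dynamics.

Taking $Q=n_x-1$ gives
\begin{equation}\label{local}
|u_x(X)-u_x(X')|\le4\lambda_r\quad\text{if $X$ and $X'$ agree on all sites at distance less than $r$ from $x$.}
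\end{equation}
In particular the one-particle probability $p_t(x,y)=|\langle y|e^{-ith}|x\rangle|^2$ is at most $4\lambda_{|x-y|}$.

For even $R$ we use the window $W=\{1,\dots,R\}$ inside the block $B=\{1-R,\dots,2R\}$. Let $X_B$ be the part of $X$ in $B$, and let $F_W=\sum_{x\in W}s_xu_x$. Note that $|F_W(Y)|\le|Y|$. Shift invariance and Eq.~(\ref{local}) give
\begin{equation}\label{window}
I(t)=\frac{\E F_W(X)}{\epsilon R}=\frac{\E F_W(X_B)}{\epsilon R}+O(\lambda_R/\epsilon).
\end{equation}

\subsection{Imbalance of a Single Particle}

By shift invariance, $I_1(t)=\E\sum_ys_xs_yp_t(x,y)$ for every $x$. A particle starting at distance $d$ from the complement of $W$ is outside $W$ at time $t$ with probability at most $\min\{1,Ce^{11Jt-d}\}$. Summing over starting points gives
\begin{equation}\label{auto}
\Big|\E\sum_{x,y\in W}s_xs_yp_t(x,y)-R\,I_1(t)\Big|\le C(1+Jt).
\end{equation}
The double sum equals $\tr[e^{ith}s_We^{-ith}s_W]$, where $s_W=\sum_{x\in W}s_x|x\rangle\langle x|$. It is an even, positive-definite function of $t$. Letting $R\to\infty$ and using Bochner's theorem, we get $I_1(t)=\int\cos(\omega t)\,d\nu(\omega)$ for a probability measure $\nu$. It follows that $K(\tau)\ge0$ and $K(\tau)\to I^0_\infty=\nu(\{0\})$. Window averages of $I_1$ converge to the same limit, uniformly in $t_0$.

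We now show that $I^0_\infty=0$ for $\Delta<2J$ and Diophantine $\beta$, which is the last claim of Theorem 4. We use Aubry duality \cite{aa} and a Wronskian argument of a standard kind. With $\alpha=2\pi\beta$, write
\[
\Psi(\phi,x)=\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_n v(\theta,n)\,e^{i\theta x}e^{in(\phi+\alpha x)} .
\]
This map is unitary, and it takes $h$ to
\[
(\hat h_\theta v)(n)=\tfrac\Delta2\,[v(n+1)+v(n-1)]-2J\cos(\theta+n\alpha)\,v(n).
\]
It takes $\delta_{x0}$ to $\delta_{n0}$, and multiplication by $(-1)^x$ to the shift $\theta\to\theta+\pi$. Therefore
\begin{equation}\label{dual}
I_1(t)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\langle0|e^{it\hat h_\theta}e^{-it\hat h_{\theta+\pi}}|0\rangle .
\end{equation}
For $0<\Delta<2J$ and Diophantine $\beta$, Jitomirskaya's theorem \cite{j99} states that $\hat h_\theta$ has a basis of exponentially decaying eigenvectors for almost every $\theta$. For $\Delta=0$ this is obvious. The time average of the integrand in Eq.~(\ref{dual}) then tends to zero unless $\hat h_\theta$ and $\hat h_{\theta+\pi}$ share an eigenvalue.

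Suppose they do, with decaying eigenvectors $v_1,v_2$. The functions $f_j(\phi)=\sum_nv_j(n)e^{in\phi}$ are analytic and not identically zero. Both $e^{i\theta x}f_1(\phi+\alpha x)$ and $(-1)^xe^{i\theta x}f_2(\phi+\alpha x)$ solve the eigenvalue equation of $h$ at the shared energy. Their Wronskian is
\[
(-1)^xe^{i\theta(2x+1)}\,\Omega(\phi+\alpha x),\qquad
\Omega(\phi)=f_1(\phi+\alpha)f_2(\phi)+f_1(\phi)f_2(\phi+\alpha).
\]
It is independent of $x$, so $\Omega(\phi)=-e^{2i\theta}\Omega(\phi+\alpha)$. Comparing Fourier coefficients gives $\Omega=0$, except for countably many $\theta$. Then the phase of $f_2/f_1$, which is defined off a finite set, changes sign under $\phi\to\phi+\alpha$. Since $e^{in\alpha}\neq-1$ for every $n$, all its Fourier coefficients vanish. This is impossible for a function of modulus one. So for almost every $\theta$ there is no shared eigenvalue, and dominated convergence gives $I^0_\infty=0$.

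\subsection{Convergence of the Cluster Expansion}

Here we prove Theorem 1. Define $\tilde u_x(Y)$ from $u_x$ as in Eq.~(\ref{mob}). Suppose $|Y|=k\ge1$ and the orbital of $Y$ farthest from $x$ is at distance $r$. Pair each subset containing that orbital with the subset lacking it. Equation (\ref{local}) then gives
\begin{equation}\label{utilde}
|\tilde u_x(Y)|\le2^{k+1}\lambda_r .
\end{equation}
At most $2r+2$ orbitals on odd sites lie within distance $r$ of $x$. For every complex $\epsilon$ we therefore have
\[
\sum_Y|\epsilon|^{|Y|}\,|\tilde u_x(Y)|\le2\sum_{r\ge0}\lambda_r(1+2|\epsilon|)^{2r+2}<\infty .
\]
For finite $\Lambda$, inclusion-exclusion gives $u_x(X_\Lambda)=\sum_{Y\subseteq X_\Lambda}\tilde u_x(Y)$. Averaging and letting $\Lambda\to\mathbb Z$ yields $\E u_x(X)=\sum_Y\epsilon^{|Y|}\E\tilde u_x(Y)$. Grouping the sets $Y$ that differ by an even shift gives Eq.~(\ref{series}).

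To bound the coefficients, let $D$ be the diameter of $Y$. Since $|F(Z)|\le|Z|$, we have $|\widetilde F(Y)|\le k2^k$. Also, in Eq.~(\ref{utilde}) one has $r\ge D/2$, and each value of $r$ occurs for at most two sites $x$. Summing over $x$ gives $|\widetilde F(Y)|\le2^{k+3}e^{11Jt-D/2}$. Thus
\begin{equation}\label{weight}
|\widetilde F(Y)|\le C^kw(Y)^2,\qquad w(Y)=\min\{1,e^{(22Jt-D)/4}\}.
\end{equation}
The weight $w(Y)$ is the probability that $D\le22Jt+4\xi$, where $\xi$ is an exponential random variable of mean one. There are at most $2(d+1)^{k-1}/(k-1)!$ sets with leftmost site $1$ and $D\le d$. Since $\langle\xi^i\rangle=i!$, we have $\langle(a+b\xi)^j\rangle\le(a+bj)^j$ for $a,b\ge0$. Hence
\begin{equation}\label{count}
{\sum_{|Y|=k}}^{\!\prime}w(Y)\le C^kM_{k-1}.
\end{equation}
As $w\le1$, this proves $|I_k|\le C^kM_{k-1}$.

Finally, $M_j\le[e(1+Jt/j)]^j$ for $j\ge1$, so $\epsilon^j|I_{j+1}|\le[C\epsilon(1+Jt/j)]^j$. This is at most $4^{-j}$ once $\epsilon$ is small and $j$ exceeds a large multiple of $\epsilon Jt$. Summing over $j\ge m$ completes the proof.

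\subsection{Error Bound in the Localized Regime}

Here we prove Theorem 2. Set $\ell=\lceil4L/\gamma\rceil$. Call two orbitals a \textit{close pair} if their sites are at most $2\ell$ apart. This includes two orbitals on the same site.

\textit{Separated particles.} We claim that if a finite set $Y$ has no close pair, then
\begin{equation}\label{add}
\E\Big|F(Y)-\sum_{p\in Y}F(\{p\})\Big|\le\frac{C|Y|^2}{(1+Jt)^2},
\end{equation}
and that the same holds with $F_W$ in place of $F$.

Give each $p\in Y$ the cell of sites within distance $\ell$ of it. These cells are disjoint. Let $\kappa_p$ be the supremum in Eq.~(\ref{loc}) for particle $p$ with $r=\ell$, so that $\E\kappa_p\le A(2+Jt)^{-4}$.

First take $p$ alone. Each of the two bonds at the boundary of its cell maps the evolving state to a vector of norm at most $2J\kappa_p$. By Duhamel's formula, deleting these bonds changes the state by at most $4Jt\kappa_p$ up to time $t$. The confined particle therefore has amplitude at most $(1+4Jt)\kappa_p$ on the end sites of its cell.

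Now take all of $Y$ and delete the boundary bonds of every cell. The state evolves into a product of the confined one-particle states, with vacuum between the cells. A deleted bond annihilates this state unless an adjacent end site is occupied. Applying Duhamel's formula along this product evolution, we find that it differs from the true state by at most $4Jt(1+4Jt)\sum_p\kappa_p$.

The observable has norm at most $|Y|$ on $|Y|$ particles, and its expectation in the product state is additive. The difference in Eq.~(\ref{add}) is thus at most $C(1+Jt)^2|Y|\sum_p\kappa_p$. Averaging proves the claim.

\textit{Coefficients.} Let $k\ge2$. The connected part of an additive function vanishes. If $Y$ has no close pair, Eq.~(\ref{add}) applies to all its subsets and gives $\E|\widetilde F(Y)|\le C^k(1+Jt)^{-2}$. Taking the geometric mean with Eq.~(\ref{weight}) gives $\E|\widetilde F(Y)|\le C^kw(Y)/(1+Jt)$. We now use Eq.~(\ref{count}) and the elementary inequality
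\begin{equation}\label{ratio}
M_{j+1}\le e(1+Jt)M_j .
\end{equation}
They show that these sets contribute at most $C^kM_{k-2}$ to $|I_k|$.

If $Y$ has a close pair, shift the left member of that pair to site $1$. Up to even shifts, there are then at most $2(2\ell+1)(2d+2)^{k-2}/(k-2)!$ such sets with $D\le d$. The argument for Eq.~(\ref{count}) bounds their contribution by $C^k\ell M_{k-2}$. This proves Eq.~(\ref{coef}).

In particular $|I_2|\le CL$. Since $|I|,|I_1|\le1$, Eq.~(\ref{main}) is immediate for $\epsilon>\epsilon_0$. From now on let $\epsilon\le\epsilon_0$.

\textit{Times with $\epsilon Jt\le1$.} Theorem 1 and Eqs.~(\ref{coef}) and (\ref{ratio}) give
\[
|I-I_1-\epsilon I_2|\le C\epsilon^2(1+Jt)L\sum_{j\ge0}(C\epsilon)^jM_j .
\]
The sum is bounded by a constant for small $\epsilon_0$, because $M_j\le(2Jt)^j/j!+(2e)^j$.

\textit{Times with $\epsilon Jt>1$.} Here we estimate $I-I_1$ directly. Choose an even $R$ with $24Jt\le R<24Jt+2$. Then $\sum_{r\ge R}\lambda_r\le2e^{-13Jt}\le C\epsilon^3$. Equation (\ref{window}) has the one-particle counterpart $I_1=R^{-1}\sum_p\E F_W(\{p\})$, where $p$ runs over all orbitals on odd sites. Those outside $B$ contribute $O(\epsilon^3)$. Hence
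\begin{equation}\label{direct}
I-I_1=\frac1{\epsilon R}\,\E\Big[F_W(X_B)-\sum_{p\in X_B}F_W(\{p\})\Big]+O(\epsilon^2).
\end{equation}
Configurations without a close pair are covered by Eq.~(\ref{add}). Since $\E|X_B|^2\le C(\epsilon R)^2$, they contribute at most $C\epsilon R/(Jt)^2\le C\epsilon^2$ to Eq.~(\ref{direct}).

For the remaining configurations we bound the bracket by $2|X_B|$. There are at most $CR\ell$ possible close pairs in $B$, each occupied with probability $\epsilon^2$. Given that one of them is occupied, the mean of $|X_B|$ is at most $2+3\epsilon R\le C\epsilon R$. These configurations therefore contribute at most $C\epsilon^2R\ell$.

We conclude that $|I-I_1|\le C\epsilon^2JtL$. Also $|\epsilon I_2|\le C\epsilon L\le C\epsilon^2JtL$. This proves Eq.~(\ref{main}).

\subsection{A Chain with Mobile Doublons}

Here we prove Theorem 3. Label the states of a site $0,\uparrow,\downarrow,d$, where $d$ is a doublon. Take no on-site terms, and let
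\begin{equation}
b_x=-J\sum_{a\in\{0,\uparrow,\downarrow\}}\big(|a,d\rangle\langle d,a|+{\rm h.c.}\big)
\end{equation}
in the Jordan-Wigner basis. This is the $su(4)$ XX chain of Maassarani and Mathieu \cite{mm}. It has properties (i) and (ii).

Configurations without a doublon are frozen. A single doublon hops freely through any background, and it shifts each site that it passes back by one step. Its displacement $r$ has probability $\mathcal J_r(2Jt)^2$, where $\mathcal J_r$ is a Bessel function. Thus $\langle r^2\rangle=2(Jt)^2$ and $\langle r^4\rangle=6(Jt)^4+2(Jt)^2$. For $Jt\ge1$ and $R\ge24Jt$, the Paley-Zygmund and Chebyshev inequalities give
\begin{equation}\label{pz}
{\rm Prob}\,(Jt\le|r|\le R/4)\ge\tfrac18-\tfrac1{18}>0 .
\end{equation}

The only pair with $\widetilde F\neq0$ is a doublon, so $I_2=\langle(-1)^r\rangle-1$. The only triples with $\widetilde F\ne0$ consist of a doublon and a singlon. For these, $\widetilde F$ is $-2$ times the probability that the singlon has been displaced. The doublon passes $\lfloor|r|/2\rfloor$ odd sites, and the singlon has two spin states. Hence $I_3=-2\langle\lfloor|r|/2\rfloor\rangle$, which is at most $-cJt$ for $Jt\ge2$.

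Now let $\epsilon^{-1}\le Jt\le\epsilon^{-2}$, and choose an even $R$ with $24Jt\le R<24Jt+2$. Since $1-I=\E u_0/\epsilon$, Eq.~(\ref{local}) gives
\begin{equation}\label{lower}
1-I\ge\frac2{\epsilon R}\sum_{x\in W,\ x\ {\rm even}}\E u_x(X_B)-\frac{4e^{-13Jt}}\epsilon .
\end{equation}
At least $R/5$ odd sites $y$ satisfy $1+R/4\le y\le3R/4$. Each carries the only doublon of $X_B$ with probability $\epsilon^2(1-\epsilon^2)^{3R/2-1}$. This is at least $c\epsilon^2$, because $\epsilon^2R\le26$. These events are disjoint.

Given one of them, every other odd site of $B$ holds a singlon with probability $2\epsilon/(1+\epsilon)\ge\epsilon$. By Eq.~(\ref{pz}), the mean number of singlons moved onto even sites of $W$ is then at least $c\epsilon Jt$. All other contributions to the sum in Eq.~(\ref{lower}) are nonnegative, so the sum is at least $cR\epsilon^3Jt$. For small $\epsilon$ this proves Eq.~(\ref{sharp}).

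\subsection{Entropy Bound at All Times}

Here we prove Eq.~(\ref{ent}). Define $\mu>0$ by $e^{-\mu}=K(\tau)+\epsilon^{1/4}$, so that $e^\mu\le\epsilon^{-1/4}$. If $\epsilon>\epsilon_0$ then $\mu$ is bounded, and the claim follows from $|I|\le1$. So let $\epsilon$ be small. Choose an even $R$ with $\epsilon^{-1/2}\le R<\epsilon^{-1/2}+2$. Put $\eta=e^{11J\tau-R}$, which is smaller than any power of $\epsilon$ as $\epsilon\to0$.

Let $H_B$ contain the terms of $H$ inside $B$, and define
\[
G=\frac1\tau\int_0^\tau e^{itH_B}\Big(\sum_{x\in W}s_xn_x\Big)e^{-itH_B}\,dt .
\]
This operator conserves particle number and has norm at most $k$ on $k$ particles. By Eq.~(\ref{LR}), its average in the state at time $t_0$ is
\begin{equation}\label{G}
\E\langle G\rangle_{t_0}=\epsilon R\,\bar I(t_0,\tau)+O(R\eta).
\end{equation}

\textit{Entropy inequality.} Consider a finite chain made of $N$ translates of $B$, with corresponding operators $G_1,\dots,G_N$. At fixed $\phi$, let $\rho_t$ be the state averaged over $X$. Let $\rho_*$ be the product state in which every orbital, on even and odd sites alike, is occupied with probability $\epsilon/2$. It is a function of the total particle number, so it is stationary. The relative entropy $S(\rho_t\|\rho_*)$ is therefore independent of $t$.

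At $t=0$ each orbital has occupation probability $0$ or $\epsilon$. Bounding relative entropy by the $\chi^2$ divergence, each contributes at most $(\epsilon/2)/(1-\epsilon/2)\le\epsilon$. There are $6RN$ orbitals, so $S(\rho_t\|\rho_*)\le6\epsilon RN$.

The $G_j$ act on different blocks and commute with $\rho_*$. The Gibbs variational principle gives, for either sign,
\[
\pm\mu\sum_j\tr\rho_{t_0}G_j\le6\epsilon RN+\sum_j\log\tr\rho_*e^{\pm\mu G_j}.
\]
Average over $\phi$, divide by $N$, and let $N\to\infty$ at fixed $t_0$. By Eq.~(\ref{LR}) the ends of the chain drop out, leaving
\begin{equation}\label{gibbs}
\pm\mu\,\E\langle G\rangle_{t_0}\le6\epsilon R+\E\log\tr\rho_*e^{\pm\mu G}.
\end{equation}
The right side does not depend on $t_0$.

\textit{Exponential moment.} We use $\log z\le z-1$ and sort the states of $B$ by particle number. The vacuum contributes nothing to $z-1$.

On one particle, $G$ acts for each spin as a matrix $g$ with $\|g\|\le1$ and $\tr g=\sum_{x\in W}s_x=0$. For $|y|\le1$ we have $e^{\pm\mu y}-1\le\pm\mu y+e^\mu y^2$. All one-particle states have the same probability, which is at most $\epsilon/2$. This sector thus contributes at most $\epsilon e^\mu\tr g^2$.

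The probability of $k\ge2$ particles is at most $(3\epsilon R)^k/k!$. For small $\epsilon$ we have $3\epsilon Re^\mu\le1$, so these sectors together contribute at most $(3\epsilon Re^\mu)^2$.

It remains to estimate
\[
\tr g^2=\frac2\tau\int_0^\tau\Big(1-\frac t\tau\Big)\sum_{x,y\in W}s_xs_y\,p^B_t(x,y)\,dt ,
\]
where $p_t^B$ is the one-particle transition probability under $H_B$. By Eq.~(\ref{LR}), $|p_t^B-p_t|\le2\eta$ for $x,y\in W$. Equation (\ref{auto}) then gives
\[
\E\tr g^2\le RK(\tau)+C(1+J\tau)+2\eta R^2\le R\,[K(\tau)+C\epsilon^{1/4}] .
\]

Substituting these estimates and Eq.~(\ref{G}) into Eq.~(\ref{gibbs}), we obtain
\begin{equation}
|\bar I(t_0,\tau)|\le\frac{6+e^\mu[K(\tau)+C\epsilon^{1/4}]+9\epsilon Re^{2\mu}}{\mu}+\frac{C\eta}\epsilon .
\end{equation}
The numerator is bounded by a constant, by the definition of $\mu$ and because $\epsilon Re^{2\mu}\le\epsilon^{1/2}R\le3$. The last term is at most $C/\mu$, since $\mu\le\frac14\log(1/\epsilon)$. Hence $|\bar I(t_0,\tau)|\le C/\mu$ for every $t_0$, which is Eq.~(\ref{ent}).

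\end{document}
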